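\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Moving singularities of the fast diffusion equation]{Existence, removability and profile of moving singularities of the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge3$, $0<m<1$, and let $\xi$ be a $C^1$ curve in $\R^n$ with nonvanishing velocity. We prove that $u_t=\Delta u^m$ has a positive solution with a nonremovable isolated singularity at the moving point $\xi(t)$ if and only if $m>\frac{n-3}{n-1}$. No growth condition is imposed on the solution. Every such singularity is produced by a moving point source. For $\frac{n-3}{n-1}<m\le\frac{n-2}{n-1}$ we find the exact blow-up profile, in relative error, of every solution whose source has a continuous positive intensity. The profile is anisotropic: it is the envelope of the $(n-1)$-dimensional Barenblatt solutions issued from the past positions of the point.
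\end{abstract}

\maketitle

\section{Introduction}

Singular solutions of the fast diffusion equation
\begin{equation}\label{fde}
u_t=\Delta u^m,\qquad 0<m<1,
\end{equation}
have been investigated by E.~Chasseigne and J.L.~V\'azquez \cite{CV}, J.L.~V\'azquez and M.~Winkler \cite{VW}, K.M.~Hui and S.~Kim \cite{HK}, K.M.~Hui \cite{Hu}, and J.~Takahashi and H.~Yamamoto \cite{TYm}, among others. The diffusivity $mu^{m-1}$ tends to zero as $u\to\infty$, and this allows a singularity to survive. For $n\ge3$ and $m=\frac{n-2}{n+2}$ the equation describes, after a constant rescaling of time, the Yamabe flow of the metric $u^{\frac4{n+2}}dx^2$. The general theory can be found in the books \cite{DK}, \cite{DGV}, \cite{V}.

Singular points which stand still exist for every $m$. For $m>\frac{n-2}{n}$ they are studied in \cite{CV}. For $0<m\le\frac{n-2}n$ Hui and Kim \cite{HK} constructed solutions which blow up like $|x-a_i|^{-q}$ at prescribed points $a_i$, for any sufficiently large $q$.

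Less is known when the singular point $\xi(t)$ moves. For linear diffusion this problem is treated in \cite{TY}, \cite{KT}. For $n\ge3$ and $m>\frac{n-2}{n-1}$, M.~Fila, J.~Takahashi and E.~Yanagida \cite{FTY} constructed solutions of \eqref{fde} for which $u^m$ is asymptotic to a multiple of $|x-\xi(t)|^{2-n}$. They also showed that solutions of this form do not exist when $m<\frac{n-2}{n-1}$. Their solutions satisfy an equation with a moving Dirac source \cite{FMTY} and are unique in their class \cite{FM}. For $m>\frac{n-3}{n-1}$, Fila, J.R.~King, Takahashi and Yanagida \cite{FKTY} found snaking solutions. These are infinite on the whole path already travelled, so their singularities are not isolated. Fila, P.~Mackov\'a, Takahashi and Yanagida \cite{FMTY} constructed standing anisotropic singularities of any order $\lambda>\frac2{1-m}$, and left their extension to moving points as an open question. To our knowledge it was not known for which $m\le\frac{n-2}{n-1}$ an isolated singularity can move, nor what shape it then has.

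This paper answers these questions. Throughout, $n\ge3$, $0<m<1$ and
\[
\gamma=\frac1{1-m},\qquad \kappa=2\gamma-(n-1).
\]
Thus $m\gamma=\gamma-1$, and $\kappa>0$ if and only if $m>\frac{n-3}{n-1}$. Let $\Omega\subset\R^n$ be a domain, let $0<T\le\infty$, let $\xi:(0,T)\to\Omega$ be continuous, and put
\[
Q=\Omega\times(0,T),\qquad \Gamma=\{(\xi(t),t):0<t<T\}.
\]
We call $\xi$ \emph{regular} if it is $C^1$ and $\xi'$ does not vanish. A \emph{solution} is a positive classical solution of \eqref{fde}. A point of $\Gamma$ is \emph{removable} for a solution $u$ in $Q\setminus\Gamma$ if $u$ extends to a solution in a neighbourhood of that point. There are four main results.

\begin{thm}\label{thm-rem}
Let $n\ge4$ and $0<m\le\frac{n-3}{n-1}$. Suppose that $\xi$ is locally Lipschitz or, more generally, that
\begin{equation}\label{haus}
\cH^{n-2\gamma}\big(\xi([t_1,t_2])\big)<\infty\qquad\forall\, 0<t_1<t_2<T .
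\end{equation}
If $0<t_0<T$ and $\xi$ is not constant on $(0,t_0]$, then $(\xi(t_0),t_0)$ is removable for every solution in $Q\setminus\Gamma$.
\end{thm}

\begin{thm}\label{thm-source}
Let $\xi$ be regular and let $u$ be a solution in $Q\setminus\Gamma$. Then $u\in L^\infty_{loc}((0,T);L^1_{loc}(\Omega))$, and there is a unique nonnegative Radon measure $\mu$ on $(0,T)$ such that
\begin{equation}\label{source}
-\iint_Q(u\eta_t+u^m\Delta\eta)\,dx\,dt=\int_0^T\eta(\xi(t),t)\,d\mu(t)\qquad\forall\eta\in C_0^\infty(Q).
\end{equation}
The point $(\xi(t_0),t_0)$ is removable if and only if $t_0\notin\supp\mu$. Moreover, for every $t_0$ and every unit vector $\omega\ne-\xi'(t_0)/|\xi'(t_0)|$,
\begin{equation}\label{direction}
u(\xi(t_0)+r\omega,t_0)=O(r^{-\gamma})\qquad\text{as }r\to0^+.
\end{equation}
\end{thm}

We call $\mu$ the \emph{source} of $u$.

\begin{thm}\label{thm-ex}
Let $\xi\in C([0,\infty);\R^n)$, let $\mu$ be a nonnegative Radon measure on $[0,\infty)$, and let $\alpha>\max(0,n-2\gamma)$. Suppose that for each $t_2>0$ there is $M>0$ such that
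\begin{equation}\label{frost}
\mu\big(\{t\le t_2:\xi(t)\in B_\varrho(x)\}\big)\le M\varrho^\alpha\qquad\forall x\in\R^n,\ \varrho>0 .
\end{equation}
Let $u_0\in L^\infty(\R^n)$ have positive essential infimum. Then there is a solution $u$ in $(\R^n\times(0,\infty))\setminus\Gamma$ such that $u\in L^\infty_{loc}([0,\infty);L^1_{loc}(\R^n))$ and
\begin{equation}\label{cauchy}
-\int_0^\infty\!\!\int_{\R^n}(u\eta_t+u^m\Delta\eta)\,dx\,dt=\int_{\R^n}u_0\,\eta(x,0)\,dx+\int_0^\infty\eta(\xi(t),t)\,d\mu(t)
\end{equation}
for all $\eta\in C_0^\infty(\R^{n+1})$. No point $(\xi(t),t)$ with $0<t\in\supp\mu$ is removable.

In particular this applies, with $\alpha=1$, when $m>\frac{n-3}{n-1}$, $\xi$ is regular on $[0,\infty)$ and $d\mu=k\,dt$ with $0\le k\in L^\infty_{loc}([0,\infty))$.
\end{thm}

To describe the profile let $\frac{n-3}{n-1}<m\le\frac{n-2}{n-1}$ and $\theta=\gamma/\kappa$. Then $\theta\ge1$, with equality exactly when $m=\frac{n-2}{n-1}$. For $A\ge0$ put
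\[
\cB_A(\varrho,\tau)=\Big(\frac{2m\kappa\,\tau}{\varrho^2+A^2\tau^{2\theta}}\Big)^{\gamma}\quad\text{if }\tau>0,\qquad \cB_A(\varrho,\tau)=0\quad\text{if }\tau\le0 .
\]
For $A>0$ the function $\cB_A(|y|,\tau)$ is the Barenblatt solution of \eqref{fde} in $\R^{n-1}$ with mass $M_0A^{-\kappa}$, where
\[
M_0=(2m\kappa)^\gamma\int_{\R^{n-1}}(1+|y|^2)^{-\gamma}\,dy .
\]

\begin{thm}\label{thm-prof}
Let $\frac{n-3}{n-1}<m\le\frac{n-2}{n-1}$, let $\xi$ be regular, and let $u$ be any solution in $Q\setminus\Gamma$. Suppose that near $t_*\in(0,T)$ the source of $u$ is $k(t)\,dt$, where $k$ is continuous at $t_*$ and $k_*=k(t_*)>0$. Let $c_*=|\xi'(t_*)|$ and let $A$ be the unique positive number such that
\begin{equation}\label{A}
k_*=\begin{cases}c_*\,M_0A^{-\kappa}&\text{if }m<\frac{n-2}{n-1},\\[1mm]
\sqrt{c_*^2+A^2}\;M_0A^{-\kappa}&\text{if }m=\frac{n-2}{n-1}.\end{cases}
\end{equation}
Define
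\begin{equation}\label{V}
V(x,t)=\sup_{0<s<t}\cB_A\big(|x-\xi(s)|,\,t-s\big).
\end{equation}
Then $u(x,t)/V(x,t)\to1$ as $(x,t)\to(\xi(t_*),t_*)$ in $Q\setminus\Gamma$.
\end{thm}

Theorems \ref{thm-rem} and \ref{thm-ex} show that a regular curve carries a nonremovable isolated singularity if and only if $m>\frac{n-3}{n-1}$. For conformally flat Yamabe flows this happens in dimension three and in no higher dimension. By \eqref{direction}, the singularities of order $\lambda>2\gamma$ of \cite{FMTY} cannot move along a regular curve for any $m$, so the question raised there has a negative answer.

The exponent in \eqref{haus} is also sharp for rough curves. If $\xi([t_1,t_2])$ has Hausdorff dimension larger than $\max(0,n-2\gamma)$, then the image of a Frostman measure on this set under the first hitting time satisfies \eqref{frost}. For instance, a Brownian path almost surely has dimension two and zero $\cH^2$ measure \cite[Chapter 4]{MP}. It therefore carries a nonremovable singularity if and only if $m>\frac{n-4}{n-2}$.

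To read Theorem \ref{thm-prof}, write $\xi'(t_*)=c_*e$. When $m<\frac{n-2}{n-1}$, the limits of $V$ computed in Section 5 give
\begin{align*}
\lim_{r\to0^+}r^{\gamma}u(\xi(t_*)+r\omega,t_*)&=\Big(\frac{m\kappa}{c_*(1+\omega\cdot e)}\Big)^\gamma\qquad(|\omega|=1,\ \omega\ne-e),\\
\lim_{h\to0^+}h^{(n-1)\theta}u(\xi(t_*-h),t_*)&=\Big(\frac{2m\kappa}{A^2}\Big)^\gamma .
\end{align*}
The first limit is the travelling wave of \cite{FKTY} and does not depend on the source. The intensity $k_*$ is seen only in a thin wake along the path, where the blow-up is faster. When $m=\frac{n-2}{n-1}$ the two rates coincide, and
\[
\lim_{r\to0^+}r^{n-1}u(\xi(t_*)+r\omega,t_*)=\Big(\frac{m(n-1)}{\sqrt{c_*^2+A^2}+c_*\,\omega\cdot e}\Big)^{n-1}\qquad(|\omega|=1).
\]
We make no assertion about the exact profile for sources other than those of Theorem \ref{thm-prof}.

Our starting point is the method of Hui and Kim \cite{HK}. They feed mass into the domain through small holes and use estimates that do not depend on the size of the holes. These come from a supersolution which is infinite on an outer sphere, a subsolution whose $m$-th power is subharmonic, and a local smoothing effect. We feed mass into a small moving ball, let the outer sphere shrink in time, and superpose subharmonic barriers along the path. The upper barrier gives no information on the path itself. There we use a smoothing effect from a Morrey bound, and we identify the solution by rescaling.

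Several other ideas come from earlier work. The test functions in \eqref{HP} are those of M.A.~Herrero and M.~Pierre \cite{HP}. The capacity behind \eqref{haus} occurs in \cite{BP} for elliptic equations and in \cite{P2} for initial measures. Cutting off a fixed singular set in this way was used for points in \cite{TYm}, and M.B.~Schulz \cite{Sc} proved that a Yamabe flow cannot create a singularity on a fixed submanifold of dimension at most $\frac{n-2}2$. Theorem \ref{thm-rem} rests on the same mechanism. For $m>\frac{n-2}n$, weak solutions with general measure sources in bounded domains are due to T.~Lukkari \cite{L}, so the main content of Theorem \ref{thm-ex} lies in the range $m\le\frac{n-2}n$.

Section 2 contains the a priori estimates. Theorems \ref{thm-rem} and \ref{thm-source} are proved in Section 3, Theorem \ref{thm-ex} in Section 4, and Theorem \ref{thm-prof} in Section 5.

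We close the introduction with some conventions. We write $B_R(x)$ for the open ball, $B_R=B_R(0)$, $a_+=\max(a,0)$, and $\cH^s$ for Hausdorff measure. The letters $c,C$ denote positive constants which may change from line to line. A \emph{weak solution} in an open set $G\subset\R^{n+1}$ is a function $0\le v\in L^\infty_{loc}(G)$ with $\nabla v^m\in L^2_{loc}(G)$ which satisfies \eqref{fde} in $\cD'(G)$. We use the standard comparison principle and Kato's inequality in the following two forms. If $u_1$ is a classical subsolution and $u_2$ a classical supersolution, then $\partial_t(u_1-u_2)_+\le\Delta(u_1^m-u_2^m)_+$ in $\cD'$. The minimum of finitely many classical supersolutions is a supersolution in $\cD'$. Finally, the \emph{pressure} of a positive function $u$ is $p=mu^{m-1}$, and
\begin{equation}\label{pressure}
\nabla u^m=-\gamma u\nabla p,\qquad u_t-\Delta u^m=-\frac{\gamma u}{p}\,\cL p,\qquad \cL p:=p_t-p\Delta p+\gamma|\nabla p|^2 .
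\end{equation}

\section{A priori estimates}

This section provides local bounds which require no information at the singular point or on the lateral boundary. We begin with some known facts.

\begin{lemma}[cf. \cite{S}, {\cite[Appendix B]{DGV}}, \cite{BV}, {\cite[Lemma 3.3]{HK}}]\label{lem-reg}
\
\begin{enumerate}
\item[(i)] A weak solution $v\le M$ in $B_1\times(-1,0)$ is H\"older continuous in $B_{1/2}\times(-\frac12,0)$, with exponent and norm controlled by $n,m,M$. It is smooth where it is positive.
\item[(ii)] A locally uniformly bounded sequence of solutions has a subsequence which converges locally uniformly to a weak solution.
\item[(iii)] If $v$ is a weak solution in $G$, then on each component of $\{x:(x,t_0)\in G\}$ the function $v(\cdot,t_0)$ is either positive or identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the cited regularity theorem, combined with \cite{LSU}. Part (ii) follows from (i) and the energy estimate. For (iii) suppose that $v(x_1,t_0)>0$ and $\ov{B_R(x_1)}\times\{t_0\}\subset G$. If first $h>0$ and then $\sigma>0$ are chosen small, the function
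\[
\sigma(t-t_0+h)^\gamma\big(|x-x_1|^{-n}-R^{-n}\big)^{1/m}
\]
is a subsolution in $\{h<|x-x_1|<R\}\times(t_0-h,t_0]$ and lies below $v$ on the parabolic boundary. Hence $v(\cdot,t_0)>0$ in $B_R(x_1)$. So the positivity set is open and relatively closed.
\end{proof}

The next barrier is a version of the one in \cite[Lemma 2.3]{HK} with a shrinking radius.

\begin{lemma}\label{lem-cone}
Let $R(t)$ be a positive affine function on $[t_1,t_2]$ with $R'=-\sigma<0$, and let $0<\lambda\le\sigma/(2n+4\gamma)$. In the cone $\{|x-x_0|<R(t),\ t_1\le t\le t_2\}$ put
\[
q=\lambda\Big(R(t)-\frac{|x-x_0|^2}{R(t)}\Big),\qquad\Phi=(m/q)^\gamma .
\]
Then $\Phi$ is a supersolution which tends to infinity at the lateral boundary. If $u$ is a solution near the closed cone and its pressure satisfies $p\ge\lambda R(t_1)$ on the base $t=t_1$, then $p\ge q$ in the cone.
\end{lemma}

\begin{proof}
We have $q_t\le-\lambda\sigma$, $-q\Delta q\le2n\lambda^2$ and $|\nabla q|^2\le4\lambda^2$. Hence $\cL q\le0$. The lemma follows from \eqref{pressure} and comparison.
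\end{proof}

Let $0\le\zeta\le1$ be smooth and let $\phi=\zeta^{2\gamma}$. Then $\phi\in C^2$ and $|\Delta\phi|\le C(|\nabla\zeta|^2+|\Delta\zeta|)\phi^m$. By H\"older's inequality, as in \cite{HP},
\begin{equation}\label{HP}
\int w^m|\Delta\phi|\,dx\le C(m)\,\big\||\nabla\zeta|^2+|\Delta\zeta|\big\|_{L^\gamma}\Big(\int w\phi\,dx\Big)^m\qquad\forall w\ge0 .
\end{equation}

\begin{lemma}\label{lem-morrey}
Let $0<\beta<\min(\alpha,n-2)$ and $0<t_2-t_1\le M$. Let $\nu$ be a nonnegative measure with $\nu(B_\varrho(x))\le M\varrho^\alpha$ for all balls. Let $u\ge0$ on $B_1\times[t_1,t_2]$ satisfy $\sup_t\|u(\cdot,t)\|_{L^1(B_1)}<\infty$, $u(\cdot,t_1)\le M$, and
\begin{equation}\label{mass-ineq}
\int u(x,t)\phi\,dx\le\int u(x,t_1)\phi\,dx+\int_{t_1}^t\!\int u^m\Delta\phi\,dx\,ds+\int\phi\,d\nu
\end{equation}
for all $t\in[t_1,t_2]$ and $0\le\phi\in C_0^2(B_1)$. Then, with $C=C(n,m,\alpha,\beta,M)$,
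\begin{equation}\label{morrey}
\int_{B_\varrho(x)}u(y,t)\,dy\le C\varrho^\beta\qquad\forall\,B_\varrho(x)\subset B_{1/2},\ t_1\le t\le t_2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{7/8}$, and let $E=\sup_t\int u\zeta^{2\gamma}dx$. By \eqref{HP} and \eqref{mass-ineq}, $E\le C+CE^m$. Hence $E\le C$.

Next take $\chi\in C_0^\infty(B_{7/8})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3/4}$, and let
\[
\phi(y)=\chi(y)\big(|y-x|^2+\varrho^2\big)^{-\beta/2}.
\]
The second factor is superharmonic because $\beta<n-2$. Since $|x|\le\frac12$, it follows that $\Delta\phi\le C$. Also $\int\phi\,dy\le C$, and summing over dyadic annuli gives $\int\phi\,d\nu\le C$ because $\beta<\alpha$. Thus \eqref{mass-ineq} yields $\int u(y,t)\phi\,dy\le C$, which implies \eqref{morrey}.
\end{proof}

The following estimate takes the place of the $L^p$--$L^\infty$ estimate of \cite{HK}. It is proved by a doubling argument of the kind used in \cite{PQS}.

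\begin{prop}\label{prop-smooth}
In the situation of Lemma \ref{lem-morrey} assume that $\alpha>n-2\gamma$. Let $0<R\le\min(\frac12,t_2-t_1)$, and suppose that $u$ is a solution near $\ov{B_R}\times[t_2-R,t_2]$. Then $u(0,t_2)\le C(n,m,\alpha,M,R)$.
\end{prop}

\begin{proof}
Since $\gamma>1$, we may take $\beta>n-2\gamma$ in \eqref{morrey}. Choose $\sigma>0$ with $(n-\beta)(\frac1{2\gamma}+\sigma)<1$, and put
\[
l(L)=L^{-\frac1{2\gamma}-\sigma},\qquad h(L)=L^{-2\sigma}.
\]
Then $l^2=L^{m-1}h$, and $Ll^{n-\beta}\to\infty$ as $L\to\infty$.

Suppose that $u(x,t)=L$, that $\ov{B_l(x)}\times[t-h,t]\subset\ov{B_R}\times[t_2-R,t_2]$, and that $u\le2L$ on the smaller cylinder. Then $v(y,\tau)=L^{-1}u(x+ly,t+h\tau)$ is a solution in $B_1\times(-1,0]$ with $v\le2$ and $v(0,0)=1$. By Lemma \ref{lem-reg}(i), $\int_{B_1}v(y,0)\,dy\ge c$. So \eqref{morrey} gives $cLl^n\le Cl^\beta$, which is false for $L\ge L_0$ if $L_0$ is large. For such $L$ the smaller cylinder must therefore contain a point where $u>2L$.

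Increase $L_0$ so that $\sum_{i\ge0}\big(l(2^iL_0)+h(2^iL_0)\big)<R$. If $u(0,t_2)\ge L_0$, the previous step can be repeated indefinitely. It produces points of $\ov{B_R}\times[t_2-R,t_2]$ at which $u\ge2^iL_0$, for all $i$. This contradicts the continuity of $u$. Hence $u(0,t_2)<L_0$.
\end{proof}

We now introduce local notation for a regular curve $\xi$ and a time $t_*$. The substitution $u\mapsto c_*^{2\gamma}u(c_*x,t)$, where $c_*=|\xi'(t_*)|$, preserves \eqref{fde} and replaces $\xi$ by $\xi/c_*$. So we may assume that $e=\xi'(t_*)$ is a unit vector. Let $P_*=(\xi(t_*),t_*)$. Fix $\delta>0$ such that $J=[t_*-\delta,t_*+\delta]\subset(0,T)$, $\ov{B_\delta(\xi(t_*))}\subset\Omega$, and $|\xi'-e|\le\frac12$ on $J$. Then
\begin{equation}\label{bilip}
\tfrac12|s-s'|\le|\xi(s)-\xi(s')|\le\tfrac32|s-s'|\qquad\forall s,s'\in J .
\end{equation}
For $P=(x,t)$ near $P_*$ let
\[
r(P)=|x-\xi(t)|,\qquad\rho(P)=\min_{t_*-\delta\le s\le t}|x-\xi(s)|\le r(P)
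\]
be the distances to the singular point and to its past path.

\begin{lemma}\label{lem-KO}
Let $\xi$ be regular and let $u$ be a solution in $Q\setminus\Gamma$. There is $C$ such that for every $P_0=(x_0,t_0)\notin\Gamma$ close to $P_*$, with $r=r(P_0)$ and $\rho=\rho(P_0)$,
\begin{align}
u(x,t_0-8r)&\le Cr^{-\gamma}\qquad\quad\ \ \text{for }|x-x_0|\le r,\label{KO1}\\
u(P_0)&\le C(r/\rho^2)^\gamma\qquad\text{if }\rho>0.\label{KO2}
\end{align}
\end{lemma}

\begin{proof}
Consider the cone $|x-x_0|\le\frac14(t_0-t)$, $t_*-\delta\le t\le t_0-8r$. For these $t$,
\[
|x_0-\xi(t)|\ge\tfrac12(t_0-t)-r\ge\tfrac38(t_0-t).
\]
So the cone does not meet $\Gamma$, and its base lies in a compact subset of $Q\setminus\Gamma$ which is independent of $P_0$. Lemma \ref{lem-cone} applies with a number $\lambda$ independent of $P_0$. The top of the cone has radius $2r$, so $p(\cdot,t_0-8r)\ge cr$ on $\ov{B_r(x_0)}$. This is \eqref{KO1}.

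Now take the cone with centre $x_0$ whose radius decreases from $\rho/2$ to $\rho/4$ on $[t_0-8r,t_0]$. It does not meet $\Gamma$, and $\sigma=\rho/(32r)$. By \eqref{KO1} and $\rho\le r$, Lemma \ref{lem-cone} applies with $\lambda=c\rho/r$. Hence $p(P_0)\ge c\rho^2/r$, which is \eqref{KO2}.
\end{proof}

\section{Removable singularities and the source of a solution}

Here we establish Theorems \ref{thm-rem} and \ref{thm-source}. We use the following result on capacities; see \cite[Theorem 5.1.9 and Section 3.3]{AH} and \cite{BP}. Let $j\in\{1,2\}$ and $1<q<n/j$. If $K\subset\R^n$ is compact and $\cH^{n-jq}(K)<\infty$, then there are functions
\begin{equation}\label{cutoff}
\eta_i\in C_0^\infty(\R^n),\qquad 0\le\eta_i\le1,\qquad\eta_i=1\text{ near }K,\qquad\eta_i\to0\text{ in }W^{j,q}(\R^n)\text{ and a.e.}
\end{equation}

\begin{lemma}\label{lem-bdd}
Let $t_1<t_0<t_2$ and suppose that $K=\xi([t_1,t_2])$ has finite $\cH^{n-2}$ measure. If a solution $u$ in $Q\setminus\Gamma$ is bounded near $(\xi(t_0),t_0)$, then this point is removable.
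\end{lemma}

\begin{proof}
Take $\eta_i$ as in \eqref{cutoff} with $j=1$ and $q=2$. Let $\zeta(x,t)$ be smooth and supported in a small neighbourhood of the point. Multiplying \eqref{fde} by $u^m\zeta^2(1-\eta_i)^2$ and integrating by parts, we find
\[
\iint\zeta^2(1-\eta_i)^2|\nabla u^m|^2\,dx\,dt\le C\big(1+\|\nabla\eta_i\|_{L^2}^2\big).
\]
So the gradients of $\zeta(1-\eta_i)u^m$ are bounded in $L^2$, and $\nabla u^m\in L^2$ near the point. Testing \eqref{fde} with $\zeta(1-\eta_i)$ and letting $i\to\infty$ shows that $u$ is a weak solution there. By Lemma \ref{lem-reg}(i) and (iii) it is positive and smooth.
\end{proof}

The same comparison function is used in both theorems. Let $u$ be a solution in $Q\setminus\Gamma$, let $x_0=\xi(t_0)$, and let $0<t_1<t_0<t_2<T$ with $\xi(t_1)\ne x_0$. Choose $R_1$ with $\ov{B_{R_1}(x_0)}\subset\Omega\setminus\{\xi(t_1)\}$. Let $\Phi$ be the function of Lemma \ref{lem-cone} for the radius which decreases from $R_1$ to $R_1/2$ on $[t_1,t_2]$, and put $\Phi=\infty$ outside the cone. Take $\lambda$ so small that $u<\Phi$ for $t$ near $t_1$. Define
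\begin{equation}\label{wZ}
w=(u-\Phi)_+,\qquad Z=(u^m-\Phi^m)_+\le w^m .
\end{equation}
These functions vanish for $t$ near $t_1$ and for $|x-x_0|\ge R_1$. They also vanish near each point of the lateral boundary of the cone which is not on $\Gamma$. If $w=0$, then $u$ is bounded near $(x_0,t_0)$.

\begin{proof}[Proof of Theorem \ref{thm-rem}]
Since $n-2\gamma\ge1$, every locally Lipschitz curve satisfies \eqref{haus}. By hypothesis we can choose $t_1,t_2$ as above. Let $K=\xi([t_1,t_2])$ and take $\eta_i$ as in \eqref{cutoff} with $j=2$ and $q=\gamma$. By the Gagliardo--Nirenberg inequality $\|\nabla\eta_i\|_{L^{2\gamma}}^2\le C\|\eta_i\|_{L^\infty}\|D^2\eta_i\|_{L^\gamma}$, so
\[
\ve_i:=\big\||\nabla\eta_i|^2+|\Delta\eta_i|\big\|_{L^\gamma}\to0 .
\]
Kato's inequality gives $w_t\le\Delta Z$ in $(\Omega\setminus K)\times(t_1,t_2)$. The function $\phi_i=(1-\eta_i)^{2\gamma}$ vanishes near $K$, and $w,Z$ vanish outside $B_{R_1}(x_0)$. We may therefore test with $\phi_i$, and the number $E_i=\sup_{t_1\le t\le t_2}\int w\phi_i\,dx$ is finite. By \eqref{HP} and \eqref{wZ},
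\[
E_i\le C(t_2-t_1)\,\ve_i\,E_i^m .
\]
Hence $E_i\to0$, and $w=0$ by Fatou's lemma. Since $n-2\gamma<n-2$, we have $\cH^{n-2}(K)=0$, and Lemma \ref{lem-bdd} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-source}]
We first note that a bounded nonnegative function which is a supersolution in $\cD'$ away from $\Gamma$ is also one across $\Gamma$. Indeed, multiply the test function by $\chi((x-\xi(t))/\ve)$, where $\chi\ge0$ is smooth, vanishes on $B_1$ and equals $1$ outside $B_2$. The resulting error is $O(\ve^{n-2})$. In particular $u_j=\min(u,j)$ is a supersolution in $\cD'(Q)$.

Given $t_0$, choose $t_2>t_0$ with $\xi(t_2)\ne\xi(t_0)$. Choose $\zeta\in C_0^\infty(\Omega\setminus\{\xi(t_2)\})$ with $0\le\zeta\le1$ and $\zeta=1$ near $\xi(t_0)$. The function $E_j(t)=\int u_j\zeta^{2\gamma}dx$ is continuous, and by \eqref{HP},
\[
E_j(t)\le\int u(x,t_2)\zeta^{2\gamma}\,dx+C\int_t^{t_2}E_j(s)^m\,ds\qquad\forall\,t_0/2\le t\le t_2 .
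\]
The first term on the right is finite. So $E_j$ is bounded on $[t_0/2,t_2]$ uniformly in $j$. It follows that the local $L^1$ norms of $u(\cdot,t)$ are locally bounded in $t$.

Now $u_j\to u$ and $u_j^m\to u^m$ in $L^1_{loc}(Q)$. Thus $u_t-\Delta u^m$ is a nonnegative distribution supported on $\Gamma$. It is a Radon measure on $\Gamma$, and its projection to the time axis is the unique $\mu$ satisfying \eqref{source}.

If $(\xi(t_0),t_0)$ is removable, then $\mu=0$ near $t_0$. Conversely let $t_0\notin\supp\mu$. Choose $t_1<t_0<t_2$ with $\mu([t_1,t_2])=0$ and $\xi(t_1)\ne\xi(t_0)$, and let $\Phi,w,Z$ be as in \eqref{wZ}. By the first paragraph $\min(u,\Phi,j)$ is a supersolution in $\cD'(\Omega\times(t_1,t_2))$. Letting $j\to\infty$, so is $\min(u,\Phi)=u-w$. Since $u$ solves \eqref{fde} there in the sense of distributions, $w_t\le\Delta Z$ in $\cD'(\Omega\times(t_1,t_2))$. Hence $\int w\,dx$ is nonincreasing, and $w=0$. By Lemma \ref{lem-bdd} the point is removable.

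Finally take $t_*=t_0$ in Lemma \ref{lem-KO}, and let $P=(\xi(t_0)+r\omega,t_0)$ with $\omega\ne-e$. By \eqref{bilip} the minimum defining $\rho(P)$ is attained within time $4r$ of $t_0$. So $\rho(P)/r\to\min_{h\ge0}|\omega+he|>0$, and \eqref{KO2} gives \eqref{direction}.
\end{proof}

We record a consequence of \eqref{source}. For $0\le\phi\in C_0^2(\Omega)$ the function $t\mapsto\int u\phi\,dx$ is lower semicontinuous by Fatou's lemma, and it is continuous when $\xi(t)\notin\supp\phi$. Therefore, if $\xi(t_1)\notin\supp\phi$ and $t>t_1$,
\begin{equation}\label{slice}
\int u(x,t)\phi\,dx\le\int u(x,t_1)\phi\,dx+\int_{t_1}^t\!\int u^m\Delta\phi\,dx\,ds+\int_{(t_1,t]}\phi(\xi(s))\,d\mu(s),
\end{equation}
with equality if also $\xi(t)\notin\supp\phi$.

\section{Existence of solutions with a moving singularity}

The solutions of Theorem \ref{thm-ex} are obtained by feeding mass into a small moving ball and letting its radius tend to zero.

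\begin{proof}[Proof of Theorem \ref{thm-ex}]
Let $0\le\varphi_j\in C_0^\infty(B_{1/j})$ and $0\le\psi_j\in C_0^\infty((0,1/j))$ have integral one. Put
\[
f_j(x,t)=\int_0^\infty\varphi_j(x-\xi(s))\,\psi_j(t-s)\,d\mu(s).
\]
The problem
\[
\partial_tu_j=\Delta u_j^m+f_j\quad\text{in }\R^n\times(0,\infty),\qquad u_j(\cdot,0)=\varphi_j*u_0,
\]
has a classical solution with
\[
\operatorname*{ess\,inf}u_0\le u_j(x,t)\le\|u_0\|_{L^\infty}+\int_0^t\|f_j(\cdot,s)\|_{L^\infty}\,ds .
\]
Indeed, on a bounded time interval one modifies $u^m$ outside this range so that the equation becomes uniformly parabolic, and then applies \cite[Chapter V]{LSU} and the maximum principle.

Fix $t_2>0$ and let $\nu$ be the image of $\mu|_{[0,t_2]}$ under $\xi$. Then $\int_0^{t_2}f_j\,dt\le\varphi_j*\nu$. By \eqref{frost} the measure $\varphi_j*\nu$ gives mass at most $M\varrho^\alpha$ to every ball of radius $\varrho$. So Lemma \ref{lem-morrey} applies to $u_j$ in every unit ball, with constants independent of $j$. For some $\beta>0$ it gives
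\begin{equation}\label{unif}
\int_{B_\varrho(x)}u_j(y,t)\,dy\le C\varrho^\beta\qquad\forall x\in\R^n,\ 0<\varrho\le\tfrac12,\ 0\le t\le t_2 .
\end{equation}

Each compact subset of $(\R^n\times(0,\infty))\setminus\Gamma$ has a neighbourhood on which $f_j=0$ for all large $j$. By Proposition \ref{prop-smooth} the $u_j$ are uniformly bounded on the compact set. By Lemma \ref{lem-reg} a subsequence converges locally uniformly off $\Gamma$ to a weak solution $u\ge\operatorname*{ess\,inf}u_0>0$, which is therefore a solution.

By \eqref{unif} with $x=\xi(t)$, we have $u_j(\cdot,t)\to u(\cdot,t)$ in $L^1_{loc}(\R^n)$ for every $t>0$. By \eqref{unif} and dominated convergence, $u_j\to u$ and $u_j^m\to u^m$ in $L^1_{loc}(\R^n\times[0,\infty))$, and $u$ belongs to the stated class. Passing to the limit in the weak form of the problem for $u_j$ gives \eqref{cauchy}. This identity excludes removability at the positive times in $\supp\mu$.

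If $\xi$ is regular, then $[0,t_2]$ is a finite union of intervals on which $\xi$ is bi-Lipschitz. So \eqref{frost} holds with $\alpha=1$ when $\mu$ has a locally bounded density. The condition $1>n-2\gamma$ is equivalent to $m>\frac{n-3}{n-1}$.
\end{proof}

\section{The blow-up profile}

This section is devoted to Theorem \ref{thm-prof}, whose hypotheses we assume throughout. The substitution $u\mapsto c_*^{2\gamma}u(c_*x,t)$ replaces $k$ by $c_*^{\kappa-1}k$ and $A$ by $A/c_*$, and it transforms $V$ in the same way as $u$. So we may assume that $c_*=1$, and we use the notation $P_*,e,J,r,\rho$ of Section 2. We decrease $\delta$ so that $d\mu=k\,dt$ and $k\le2k_*$ on $J$. Put
\[
\ell(P)=\max\big(\rho(P),r(P)^\theta\big).
\]
Near $P_*$ we have $\ell\le r$. The choice $s=t-r$ in \eqref{V} gives $V\ge cr^{-\gamma}$, while the terms with $s<t_*-\delta$ are bounded. Hence near $P_*$ the supremum in \eqref{V} may be restricted to $s\in J$.

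We first describe the rescaling used in all the proofs below. Let $P_j=(x_j,t_j)\notin\Gamma$ tend to $P_*$, and write $r_j,\rho_j,\ell_j$ for the corresponding distances. Choose $s_j\in[t_*-\delta,t_j]$ with $|x_j-\xi(s_j)|=\rho_j$. By \eqref{bilip}, $0\le t_j-s_j\le4r_j$. Define
\begin{gather*}
S_j(y,\tau)=\big(\xi(s_j)+\ell_jy,\ s_j+r_j\tau\big),\qquad v_j=\Big(\frac{\ell_j^2}{r_j}\Big)^\gamma u\circ S_j,\qquad V_j=\Big(\frac{\ell_j^2}{r_j}\Big)^\gamma V\circ S_j,\\
\ve_j=\frac{\ell_j}{r_j},\qquad b_j=\frac{r_j^\theta}{\ell_j},\qquad\xi_j(z)=\frac{\xi(s_j+\ell_jz)-\xi(s_j)}{\ell_j}\quad(s_j+\ell_jz\in J).
\end{gather*}
Then $S_j\to P_*$ and $\xi_j(z)\to ze$ locally uniformly, and $|\xi_j(z)|\ge|z|/2$. The function $v_j$ is a solution off the curve $z\mapsto(\xi_j(z),\ve_jz)$. A change of variables shows that on any fixed compact set, for large $j$,
\begin{align}
\langle\partial_\tau v_j-\Delta v_j^m,\eta\rangle&=b_j^{-\kappa}\int\eta(\xi_j(z),\ve_jz)\,k(s_j+\ell_jz)\,dz,\label{sourcej}\\
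V_j(y,\tau)&=\sup_z\cB_{Ab_j}\big(|y-\xi_j(z)|,\tau-\ve_jz\big).\label{Vj}
\end{align}
The points $Y_j=(y_j,\tau_j)=S_j^{-1}(P_j)$ satisfy $|y_j|\le1$ and $0\le\tau_j\le4$. After passing to a subsequence,
\[
\ve_j\to\ve\in[0,1],\qquad b_j\to b\in[0,1],\qquad Y_j\to Y=(y_0,\tau_0).
\]
Let
\[
\Sigma=\{(ze,\ve z):z\in\R\}\quad\text{if }b>0,\qquad\Sigma=\{(ze,\tau):z\in\R,\ \tau\ge\ve z\}\quad\text{if }b=0 .
\]
For $(y,\tau)$ in a compact set and large $|z|$, the terms in \eqref{Vj} are at most $C|z|^{-\gamma}$. Also $\cB_a(\varrho,\tau)$ is jointly continuous in $(a,\varrho,\tau)$ outside the set where $\varrho=0$, $\tau\ge0$ and $a\tau=0$. Therefore
\begin{equation}\label{U}
V_j\to U:=\sup_{z\in\R}\cB_{Ab}\big(|y-ze|,\tau-\ve z\big)\qquad\text{locally uniformly in }\R^{n+1}\setminus\Sigma .
\end{equation}

If $\theta>1$, then $\ve_jb_j=r_j^{\theta-1}\to0$. If $\theta=1$, then $\ve_j=b_j=1$. Write $y'=y-(y\cdot e)e$ and, when $\ve>0$, $\tilde y=y-\tau e/\ve$. Computing the supremum in \eqref{U} gives four possibilities:
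\[
\begin{array}{lll}
\text{(I)}&\theta>1,\ \ve=0,\ b>0,&U=\cB_{Ab}(|y'|,\tau);\\[1mm]
\text{(II)}&\theta>1,\ \ve=0,\ b=0,&U=\big(2m\kappa\,\tau_+/|y'|^2\big)^\gamma;\\[1mm]
\text{(III)}&\theta>1,\ \ve>0,\ b=0,&U=\big(m\kappa\ve/(|\tilde y|+\tilde y\cdot e)\big)^\gamma;\\[1mm]
\text{(IV)}&\theta=1,\ \ve=b=1,&U=\big(m\kappa/(\sqrt{1+A^2}\,|\tilde y|+\tilde y\cdot e)\big)^\gamma .
\end{array}
\]
Each $U$ is a solution where it is positive and finite. In (I) and (II) it is the Barenblatt solution or its limit as $A\to0$. In (III) and (IV) this follows from the identity
\begin{equation}\label{wave}
\cL\Big(\frac{a|\tilde y|+\tilde y\cdot e}{\kappa\ve}\Big)=\frac{(\gamma-n+1)(a^2-1)}{\kappa^2\ve^2}\qquad\forall a\in\R,\ \tilde y\ne0,
\end{equation}
since $\gamma=\kappa=n-1$ when $\theta=1$.

We claim that
\begin{equation}\label{Y}
Y\notin\Sigma,\qquad0<U(Y)<\infty .
\end{equation}
Dividing $x_j-\xi(t_j)=\ell_jy_j-(\xi(t_j)-\xi(s_j))$ by $r_j$ gives $|\ve y_0-\tau_0e|=1$. So $Y$ is not of the form $(ze,\ve z)$, and $\tau_0=1$ if $\ve=0$. If $b=0$, then $\ell_j=\rho_j$ for large $j$, so that $|y_j-\xi_j(z)|\ge1$ whenever $\ve_jz\le\tau_j$. Hence $|y_0-ze|\ge1$ when $\ve z<\tau_0$, and by continuity when $\ve z\le\tau_0$. This proves $Y\notin\Sigma$. The rest of \eqref{Y} follows from the formulas for $U$.

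\begin{lemma}\label{lem-upper}
Near $P_*$ we have $c(r/\ell^2)^\gamma\le V\le C(r/\ell^2)^\gamma$ and $u\le CV$.
\end{lemma}

\begin{proof}
By \eqref{U} and \eqref{Y}, every sequence $P_j\to P_*$ has a subsequence along which
\[
(\ell_j^2/r_j)^\gamma V(P_j)=V_j(Y_j)\to U(Y)\in(0,\infty).
\]
This proves the bounds for $V$.

It remains to show that $u(P_0)\le C(r/\ell^2)^\gamma$ for $P_0=(x_0,t_0)$ near $P_*$. If $\ell=\rho$, this is \eqref{KO2}. If $\ell=r^\theta$, consider
\[
v(y,\tau)=(\ell^2/r)^\gamma u(x_0+\ell y,t_0+r\tau)\qquad\text{on }B_1\times[-8,0].
\]
By \eqref{KO1}, $v(\cdot,-8)\le C(\ell/r)^{2\gamma}\le C$. Since $|x_0-\xi(t_0-8r)|\ge3r$, \eqref{slice} shows that $v$ satisfies \eqref{mass-ineq}. By \eqref{bilip} the corresponding measure $\nu$ satisfies
\[
\nu(B_\varrho(y))\le(\ell^2/r)^\gamma\ell^{-n}\cdot8k_*\ell\varrho=8k_*\ell^\kappa r^{-\gamma}\varrho=8k_*\varrho .
\]
Also by \eqref{bilip}, $v$ is a solution near $\ov{B_{1/8}}\times[-\frac18,0]$. Since $1>n-2\gamma$, Proposition \ref{prop-smooth} gives $v(0,0)\le C$.
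\end{proof}

By Lemmas \ref{lem-upper} and \ref{lem-reg} we may pass to a further subsequence such that $v_j$ converges locally uniformly in $\R^{n+1}\setminus\Sigma$ to a weak solution $v$. Then
\begin{equation}\label{limit}
0\le v\le CU,\qquad\frac{u(P_j)}{V(P_j)}\to\frac{v(Y)}{U(Y)} .
\end{equation}
We call $v$ a \emph{blow-up limit} along $P_j$. The next lemma identifies it in the wake. The uniqueness argument in its proof adapts the potential method and the time shift of Pierre \cite{P1}.

\begin{lemma}\label{lem-wake}
Let $\theta>1$ and $K\ge1$. Then $u(P)/V(P)\to1$ as $P\to P_*$ with $\rho(P)\le Kr(P)^\theta$.
\end{lemma}

\begin{proof}
For a sequence of such points $b\ge1/K$, so we are in case (I) and $\Sigma=\R e\times\{0\}$. By \eqref{limit} it suffices to show that $v=U$ for $\tau>0$.

Fix $\tau>0$ and $0\le\phi\in C_0^2(\R^n)$. For large $j$, every $z$ with $\xi_j(z)\in\supp\phi$ satisfies $-1<\ve_jz<\tau$. So \eqref{slice} and \eqref{sourcej} give
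\[
\int v_j(y,\tau)\phi\,dy=\int v_j(y,-1)\phi\,dy+\int_{-1}^\tau\!\int v_j^m\Delta\phi\,dy\,ds+b_j^{-\kappa}\int\phi(\xi_j(z))\,k(s_j+\ell_jz)\,dz .
\]
By \eqref{limit}, $v=0$ at negative times, so $v_j(\cdot,-1)\to0$ locally uniformly. As in the first step of the proof of Lemma \ref{lem-morrey}, \eqref{slice} and \eqref{HP} bound the local $L^1$ norms of $v_j(\cdot,s)$ uniformly in $j$ and in $s\in[-1,\tau]$. Thus $v_j^m$ is locally bounded in $L^{1/m}$. It converges a.e., and hence in $L^1_{loc}$. Letting $j\to\infty$ we obtain
\begin{equation}\label{line}
\int v(y,\tau)\phi\,dy-\int_0^\tau\!\int v^m\Delta\phi\,dy\,ds=k_*b^{-\kappa}\int_\R\phi(ze)\,dz .
\end{equation}
By \eqref{A} the Barenblatt solution $\cB_{Ab}$ has mass $k_*b^{-\kappa}$. So $U$ also satisfies \eqref{line}.

Let $(w_1,w_2)$ be either $(v,U)$ or $(U,v)$. For $h>0$ and $\tau>0$ put
\[
\Psi(y,\tau)=\int_0^\tau w_1^m(y,s)\,ds-\int_0^{\tau+h}w_2^m(y,s)\,ds .
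\]
By \eqref{line}, $\Delta\Psi(\cdot,\tau)=w_1(\cdot,\tau)-w_2(\cdot,\tau+h)$ in $\cD'(\R^n)$. The right side is locally H\"older continuous, so $\Psi(\cdot,\tau)$ has a $C^2$ representative, which we use from now on. The identity
\[
\Psi(y,\tau)=\Psi(y,1)+\int_1^\tau\big(w_1^m(y,s)-w_2^m(y,s+h)\big)\,ds
\]
then holds for every $y$. Hence $\Psi$ is continuous in $\R^n\times(0,\infty)$ and $C^1$ in $\tau$, and
\begin{equation}\label{Psi}
\Psi_\tau=w_1^m(y,\tau)-w_2^m(y,\tau+h)\le(\Delta\Psi)_+^m .
\end{equation}

Since $w_i\le CU$, we have $\Delta\Psi\ge-C_h$, and $\int_{B_1(y)}w_1^m(\cdot,s)\le C$ for all $y$ and $s$. The mean value inequality gives
\[
\Psi(y,\tau)\le C\varrho^{-n}\tau+C_h\varrho^2\qquad\forall\,0<\varrho\le1 .
\]
So $\Psi$ is bounded above for bounded $\tau$, and $\limsup_{\tau\to0}\sup_y\Psi\le0$.

Let $\sigma>0$ and $\tau_1>0$. If the function $\Psi-\sigma|y|^2-2(2n\sigma)^m\tau$ had a positive supremum on $\R^n\times(0,\tau_1]$, this supremum would be attained. At a maximum point $\Delta\Psi\le2n\sigma$ and $\Psi_\tau\ge2(2n\sigma)^m$, which contradicts \eqref{Psi}. Letting $\sigma\to0$ we get $\Psi\le0$. Now let $h\to0$ and use both choices of $(w_1,w_2)$. This yields $\int_0^\tau v^m\,ds=\int_0^\tau U^m\,ds$ for $y'\ne0$ and all $\tau>0$. Hence $v=U$.
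\end{proof}

To carry the lower bound out of the wake we integrate subharmonic point barriers along the path (cf. \cite[Lemma 2.4]{HK}).

\begin{lemma}\label{lem-lower}
If $\theta>1$, then $u\ge cV$ near $P_*$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We prove the bound where $\rho\le\ve_0r$, for a suitable $\ve_0\in(0,\frac14]$. By Lemma \ref{lem-wake} it suffices to consider $P_0=(x_0,t_0)$ with $r^\theta\le\rho\le\ve_0r$, where $r=r(P_0)$ and $\rho=\rho(P_0)$. Let $s_0$ attain the minimum defining $\rho$. By \eqref{bilip}, $r/2\le t_0-s_0\le4r$. Put
\[
\Lambda=\xi([s_0-\rho,s_0+\rho]),\qquad g(x)=\dist(x,\Lambda),\qquad I(x)=\int_{s_0-\rho}^{s_0+\rho}|x-\xi(s)|^{1-2\gamma}\,ds .
\]
Since $s_0+\rho\le t_0-r/4$, we have $g(x_0)=\rho$. If $\xi(s_x)$ is a point of $\Lambda$ nearest to $x$, then by \eqref{bilip} the quantity $|x-\xi(s)|$ is comparable to $g(x)+|s-s_x|$. As $\gamma>1$, it follows that outside $\Lambda$
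\begin{equation}\label{I}
\begin{gathered}
I\le Cg^{2-2\gamma},\qquad I(x_0)\ge c\rho^{2-2\gamma},\\
\Delta I=(2\gamma-1)\kappa\int_{s_0-\rho}^{s_0+\rho}|x-\xi(s)|^{-1-2\gamma}\,ds\ge c\min(g,\rho)\,g^{-1-2\gamma},
\end{gathered}
\end{equation}
with constants depending only on $n$ and $m$.

Let $D=\{x:g(x)>r^\theta/2,\ I(x)>I(x_0)/2\}$. Then $x_0\in D$. By \eqref{I} there is $L=L(n,m)$ such that $g\le L\rho$ on $\ov D$. Therefore
\[
\Delta I\ge cg^{-2\gamma}\ge cI^{1/m}\qquad\text{in }D .
\]
Let $t_1=t_0-r/8$. For all small $\sigma>0$, independently of $P_0$, the function
\[
\underline u=\sigma(t-t_1)^\gamma\big(I(x)-\tfrac12I(x_0)\big)^{1/m}
\]
is thus a subsolution in $D\times(t_1,t_0]$.

We now fix $\ve_0=1/(4L+16)$. Then $|x-x_0|\le(L+4)\rho\le r/4$ on $\ov D$. For $P=(x,t)\in\ov D\times[t_1,t_0]$ this gives $r/2\le r(P)\le2r$, and in particular $P\notin\Gamma$. Since $s_0+\rho\le t_1$, we also have $\rho(P)\le g(x)$. So on the part of the lateral boundary where $g=r^\theta/2$ we have $\rho(P)\le2^\theta r(P)^\theta$. If $P_0$ is close to $P_*$, Lemmas \ref{lem-upper} and \ref{lem-wake} and \eqref{I} show that on this part
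\[
u\ge\tfrac12V\ge cr^{\gamma-2\gamma\theta},\qquad\underline u\le C\sigma r^{\gamma-2\gamma\theta}.
\]
On the rest of the parabolic boundary $\underline u=0$. For small $\sigma$ the comparison principle gives
\[
u(P_0)\ge\underline u(P_0)\ge c(r/\rho^2)^\gamma\ge cV(P_0).
\]

\textbf{Step 2.} Suppose that $u(P_j)/V(P_j)\to0$ for some sequence $P_j\to P_*$. By Step 1, $\rho_j>\ve_0r_j$ for large $j$. So we are in case (III), and a blow-up limit satisfies $v(Y)=0$. The slice of $\R^{n+1}\setminus\Sigma$ at time $\tau_0$ is the complement of a half-line, which is connected. By Lemma \ref{lem-reg}(iii), $v(\cdot,\tau_0)\equiv0$.

Let $e'\perp e$ be a unit vector and let $y_1=ze+e'$, where $z<0$ is so large in modulus that $|y_1-\tau_0e/\ve|>2/\ve_0$. For large $j$ the points $S_j(y_1,\tau_0)$ satisfy $\rho\le\ve_0r$. By Step 1, $v(y_1,\tau_0)\ge cU(y_1,\tau_0)>0$. This is a contradiction.
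\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-prof}]
\textbf{Case 1}: $m<\frac{n-2}{n-1}$, that is, $\theta>1$.

Let $\lambda_-$ and $\lambda_+$ be the lower and upper limits of $u/V$ at $P_*$. By Lemmas \ref{lem-upper} and \ref{lem-lower}, $0<\lambda_-\le\lambda_+<\infty$. Take a blow-up limit $v$ along a sequence with $u(P_j)/V(P_j)\to\lambda_+$. In case (I), Lemma \ref{lem-wake} gives $\lambda_+=1$.

In cases (II) and (III), $U$ is a solution near $Y$, and the explicit formulas show that $U_\tau(Y)>0$. Since $S_j\to P_*$, we have $v\le\lambda_+U$ outside $\Sigma$, with equality at $Y$. In particular $v$ is positive and smooth near $Y$. At this point
\[
\lambda_+U_\tau=v_\tau=\Delta v^m\le\lambda_+^m\Delta U^m=\lambda_+^mU_\tau .
\]
Hence $\lambda_+\le1$ in all cases. For a sequence realizing $\lambda_-$ the same argument, with the inequalities reversed, gives $\lambda_-\ge\lambda_-^m$. Since $\lambda_->0$, we get $\lambda_-\ge1$.

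\medskip
\noindent\textbf{Case 2}: $m=\frac{n-2}{n-1}$, that is, $\theta=1$ and $\gamma=\kappa=n-1$.

Now $\ell=r$, and only case (IV) occurs, with $\tilde y=y-\tau e$. By Lemma \ref{lem-upper}, $v_j\le C|y-\xi_j(\tau)|^{1-n}$ on compact sets for large $j$. So the $v_j$ are locally uniformly integrable. By \eqref{sourcej} every blow-up limit satisfies
\begin{equation}\label{crit}
v\le C|\tilde y|^{1-n},\qquad v_\tau-\Delta v^m=k_*\,\delta_0(\tilde y)\quad\text{in }\cD'(\R^{n+1}).
\end{equation}

We show that $v>0$. Otherwise Lemma \ref{lem-reg}(iii) gives $v(\cdot,\tau_1)\equiv0$ for some $\tau_1$. Take $0\le\phi\in C_0^\infty(\R^n)$ with $\phi(\tau_1e)>0$. By \eqref{crit} the nonnegative function $E(\tau)=\int v\phi\,dy$ is $C^1$, and
\[
E(\tau_1)=0,\qquad E'(\tau_1)=k_*\phi(\tau_1e)>0 .
\]
This is impossible. So every blow-up limit is positive, and by \eqref{limit}, $u\ge cV$ near $P_*$. Together with Lemma \ref{lem-upper}, this shows that
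\[
F(x,t)=\frac{m\kappa\,u(x,t)^{m-1}-(x-\xi(t))\cdot e}{|x-\xi(t)|}
\]
is bounded near $P_*$.

Let $a$ be either the lower or the upper limit of $F$ at $P_*$. Take a blow-up limit $v$ along a sequence with $F(P_j)\to a$. Let $p=mv^{m-1}$ and $p_a=(a|\tilde y|+\tilde y\cdot e)/\kappa$. Since
\begin{equation}\label{F}
F\circ S_j\to\frac{\kappa p-\tilde y\cdot e}{|\tilde y|}\qquad\text{locally uniformly in }\{\tilde y\ne0\},
\end{equation}
the function $f=p-p_a$ does not change sign, and $f(Y)=0$. By \eqref{pressure} and \eqref{wave}, $\cL p=\cL p_a=0$. Hence
\[
f_\tau=p\,\Delta f-\gamma\nabla(p+p_a)\cdot\nabla f+(\Delta p_a)f\qquad\text{for }\tilde y\ne0 .
\]
As $p>0$, the strong maximum principle gives $f\equiv0$ for $\tau\le\tau_0$. In particular $p_a>0$, so $a>1$, and $v=U_a:=(m/p_a)^\gamma$ for $\tau\le\tau_0$.

We compute the source of $U_a$. This function is homogeneous of degree $1-n$ in $\tilde y$. By \eqref{pressure},
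\[
\partial_\tau U_a-\Delta U_a^m=\operatorname{div}\big(U_a(\gamma\nabla p_a-e)\big)=\operatorname{div}\Big(aU_a\frac{\tilde y}{|\tilde y|}\Big)=k(a)\,\delta_0(\tilde y),
\]
where, by stereographic projection,
\begin{align*}
k(a)&=a(m\kappa)^\gamma\int_{S^{n-1}}\frac{d\omega}{(a+\omega\cdot e)^{n-1}}\\
&=a(2m\kappa)^\gamma\int_{\R^{n-1}}\frac{dy}{\big((a+1)|y|^2+a-1\big)^{n-1}}=\frac{M_0\,a}{(a^2-1)^{\kappa/2}} .
\end{align*}
By \eqref{crit}, $k(a)=k_*$. Since $\kappa\ge2$, the function $a(a^2-1)^{-\kappa/2}$ decreases strictly from $\infty$ to $0$ on $(1,\infty)$. So \eqref{A} gives $a=\sqrt{1+A^2}$.

Thus the lower and upper limits of $F$ at $P_*$ both equal $\sqrt{1+A^2}$. By \eqref{F} every blow-up limit equals the function $U$ of case (IV). By \eqref{limit}, $u/V\to1$ at $P_*$.
\end{proof}

\end{document}
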